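# Linearisable Ordinary Differential Equations of Third and Higher Order and Generalised Sundman Transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find necessary and sufficient conditions for an ordinary differential equation of order $n\ge3$ to be mapped to *some* linear equation by $X(T)=F(x,t)$, $dT=G(x,t)dt$. The test needs only differentiation and the roots of explicit polynomials, of degree at most four when $n=3$. A nonlocal linearising transformation then follows by quadratures, except for the target $X'''=0$, where a linear second order equation must also be solved. The result is extended to $dT=G_1dt+G_2dx$.

**Subject Classification (AMS):** 34A05, 34A34, 34C20.

## 1 Introduction

Much of what can be said exactly about a nonlinear differential equation comes from relating it to a linear one. For point transformations the problem goes back to Lie and Tresse, and it can now be decided algorithmically at every order [1]. More equations become linearisable if the new time is allowed to be an integral along the solution. This is the generalised Sundman transformation
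$$X(T)=F(x,t),\qquad dT=G(x,t)\,dt,\qquad F_xG\neq0,\tag{1.1}$$
which Duarte, Moreira and Santos [2] applied to $X''=0$. Dots will denote derivatives in $t$, and primes on $X$ derivatives in $T$.

Euler, Wolf, Leach and Euler [3] showed that an equation which (1.1) maps to $X'''=0$ has the form
$$E\equiv\dddot x+(\Lambda_4\dot x+\Lambda_5)\ddot x+\Lambda_3\dot x^3+\Lambda_2\dot x^2+\Lambda_1\dot x+\Lambda_0=0,\tag{1.2}$$
and they found the conditions on the $\Lambda_i(x,t)$. In their general cases these conditions fill several pages and rest on computer elimination. Nakpim and Meleshko [4] extended the result to the Laguerre form $X'''+\alpha X=0$. Order four was studied in [5], and the target $X^{(5)}=0$ in [6]. Berkovich [7] treated autonomous equations of any order, with $F$ and $G$ independent of $t$.

A normal form of the target does not settle the problem. The point transformation that produces it involves $T$, and so it does not in general compose with (1.1) to a transformation of the same type. This was pointed out in [8]. One has to admit the general linear equation
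$$X^{(n)}+a_1X^{(n-1)}+\dots+a_{n-1}X'+a_nX+b=0.\tag{1.3}$$
When $G_x\ne0$ the variable $T$ is nonlocal and, as in [8], the coefficients of (1.3) are constants. When $G_x=0$ we let them depend on $T$. We know of no earlier criterion for (1.3), with general $F$ and $G$, at any order $n\geq3$. Here we give one for all these orders.

We do not eliminate $F$ and $G$. We show instead that the given equation determines a finite list of candidates for the direction of the curves $F=\text{const}$, and that each candidate can be tested directly. All steps are done by hand. At third order we use the classical semi-invariants of a linear operator [9], applied to the variational equation as in [10].

All functions are real analytic and all statements are local. *Linearisable* means that (1.1) maps the equation to some equation (1.3) on a nonempty open set of the $(t,x)$-plane. By $A\ne0$ we mean that $A$ is not identically zero, and we then work away from its zeros. Roots of polynomials are real analytic roots.

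Section 2 solves the problem for $n=3$ (Theorem 1) and gives a short form of the conditions of [3]. Section 3 treats $n\ge4$ (Theorem 2). Section 4 extends both results to a wider class of transformations (Theorem 3).

## 2 Generalised Sundman transformations for the general linear equation of third order

### 2.1 The determining equations

We begin with arbitrary $n$ and an equation $E\equiv x^{(n)}+f(t,x,\dots,x^{(n-1)})=0$. Let $D$ be the total derivative in $t$, and put
$$\phi=\ln|F_x|,\quad g=-\ln|G|,\quad z=\frac{F_t}{F_x},\quad Z=\partial_t-z\partial_x,\quad \Gamma=\phi_x,\quad w=g_x,\quad\sigma=Zg.$$
Then $ZF=0$ and $Z\phi=z_x$, so that
$$d\phi=\Gamma(dx+z\,dt)+z_x\,dt,\qquad dg=w(dx+z\,dt)+\sigma\,dt.\tag{2.1}$$
The prolongations of (1.1) are $X^{(k)}=F_xG^{-k}V_k$, where
$$V_1=\dot x+z,\qquad V_{k+1}=DV_k+\big[(\Gamma+kw)V_1+z_x+k\sigma\big]V_k.\tag{2.2}$$
Thus (1.3) becomes
$$E=V_n+H_1V_{n-1}+\dots+H_{n-1}V_1+R,\tag{2.3}$$
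with $H_j=a_jG^j$ and $R=G^n(a_nF+b)/F_x$. We write $H$ for $H_1$. All $V_k$ vanish along the curves $F=\text{const}$, so $R$ is the value of $E$ at $x^{(k)}=Z^kx$.

**Lemma 1.** *Let $z,\Gamma,w,\sigma,H_1,\dots,H_{n-1},R$ be functions of $(x,t)$, and put $H_n=R_x+(\Gamma+nw)R$. They arise as above from a transformation (1.1) and constants $a_j,b$ if and only if*
$$\Gamma_t=(z\Gamma+z_x)_x,\qquad w_t=(zw+\sigma)_x,\tag{2.4}$$
$$H_{jx}=-jwH_j,\qquad ZH_j=-j\sigma H_j\qquad(j=1,\dots,n),\tag{2.5}$$
$$ZR+(z_x+n\sigma)R=0.\tag{2.6}$$
*The functions $F$ and $G$ are then found by quadratures.*

*Proof.* Necessity follows by differentiation, since $H_n=a_nG^n$. Conversely, (2.4) says that the forms (2.1) are closed, so they define $\phi$ and $g$. The form $e^\phi(dx+z\,dt)$ is closed because $Z\phi=z_x$. Call it $dF$ and put $G=e^{-g}$. By (2.5), $a_j=H_jG^{-j}$ is constant. The function $S=RF_xG^{-n}$ satisfies $S_x=a_nF_x$, and $ZS=0$ by (2.6). Hence $b=S-a_nF$ is constant. ∎

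Now let $n=3$. Then (2.3) has the form (1.2). As in [3] we put
$$\Lambda_6=6\Lambda_1-6\Lambda_{5t}-2\Lambda_5^2,\quad \Lambda_7=6\Lambda_{4t}-6\Lambda_2+2\Lambda_4\Lambda_5,\quad\Lambda_8=18\Lambda_3-6\Lambda_{4x}-2\Lambda_4^2,$$
and in addition
$$\Omega=\Lambda_{4t}-\Lambda_{5x},\qquad M=12\Omega-\Lambda_7.$$

To shorten the formulae we give each quantity an *index* $i$:

- $z$, $R$ and $\Lambda_0$ have index $-1$;
- $H_j$ and $\sigma$ have index $0$;
- $w$, $\Omega$ and $M$ have index $1$;
- $\Lambda_8$ has index $2$.

Indices add under multiplication. For $A$ of index $i$ define
$$\nabla A=A_x-\tfrac i3\Lambda_4A,\qquad \mathcal LA=A_t-z\nabla A-i(\nabla z)A,$$
of indices $i+1$ and $i$ respectively. Both operations obey the Leibniz rule, and
$$(\mathcal L\nabla-\nabla\mathcal L)A=-\tfrac i3\big(\Lambda_{4t}-3(\nabla z)_x\big)A.\tag{2.7}$$

Let $p_1=\partial E/\partial\ddot x$ and $p_2=\partial E/\partial\dot x$. Under a change of dependent variable $y=y(x,t)$, with $\tilde E=y_xE$, the variational operator is conjugated by $y_x$, up to a term of order zero. Hence $p_1=\tilde p_1+3D\ln|y_x|$, and $Q=p_2-Dp_1-\frac13p_1^2$ is unchanged. For (1.2),
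$$p_1=\Lambda_4\dot x+\Lambda_5,\qquad 6Q=\Lambda_8\dot x^2+2(M-9\Omega)\dot x+\Lambda_6.$$
An equation (1.2) is determined by $p_1$, $Q$ and its value $R$ along the curves of $Z$.

With $X$ as dependent variable, (2.3) has the coefficients
$$\Lambda_4=4g_X,\qquad\Lambda_5=3g_t+H,\qquad\Lambda_3=g_{XX}+2g_X^2,$$
$$\Lambda_2=2g_{Xt}+4g_Xg_t+Hg_X,\qquad\Lambda_1=g_{tt}+2g_t^2+Hg_t+H_2.$$
Since $dH=-H\,dg$, this gives
$$6Q=(4g_X^2-6g_{XX})\dot X^2+2(Hg_X-9g_{Xt})\dot X+6H_2-2H^2-12g_{tt}-6g_t^2.$$
To return to $x$ we put $\dot X=F_xV_1$, replace $\partial_X$ by $F_x^{-1}\partial_x$, and replace $\partial_t$ by $Z$. Comparing powers of $V_1$ in $p_1$ and $Q$, we find that (2.3) is equivalent to
$$3\Gamma=\Lambda_4-4w,\qquad 3\sigma=\Lambda_5-3\nabla z-H,\tag{2.8}$$
$$\nabla w=-\tfrac16\Lambda_8-\tfrac23w^2,\tag{2.9}$$
$$M-9\Omega-\Lambda_8z=wH-9\sigma_x,\tag{2.10}$$
$$6H_2=\Lambda_8z^2-2(M-9\Omega)z+\Lambda_6+12Z\sigma+6\sigma^2+2H^2,\tag{2.11}$$
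$$R=-Z^2z+(\Lambda_4z-\Lambda_5)Zz-\Lambda_3z^3+\Lambda_2z^2-\Lambda_1z+\Lambda_0.\tag{2.12}$$

The second equation of (2.4) reads $\mathcal Lw=\sigma_x$. Adding four times this equation to three times the first gives $\Lambda_{4t}=(3\nabla z+4\sigma)_x$. By (2.8) and $H_x=-wH$, equations (2.4) and (2.10) are therefore equivalent to
$$\mathcal Lw=\sigma_x,\qquad\sigma_x=\Omega-wH,\qquad M=\Lambda_8z+10wH.\tag{2.13}$$
Next insert (2.9) and $\mathcal Lw=\sigma_x$ in (2.7), whose right side is now $-\frac43\sigma_xw$. The terms in $w$ cancel, and the compatibility condition of these two equations for $w$ is
$$\mathcal L\Lambda_8+6\nabla\sigma_x=0.\tag{2.14}$$

### 2.2 The case $G_x=0$

Here (1.1) is a fibre-preserving point transformation and the answer is known; compare [3, 11]. We derive it because the normal form is needed below. Suppose that
$$\Lambda_8=\Lambda_7=\Omega=\Lambda_{6x}=0.\tag{2.15}$$
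Choose $y$ with $3\,d\ln y_x=\Lambda_4dx+\Lambda_5dt$. Then $\tilde p_1=0$ and $\tilde p_2=Q=\Lambda_6/6$ depends on $t$ only, so
$$y_xE=\dddot y+Q\dot y+\rho(y,t).\tag{2.16}$$
Putting $\dot x=\ddot x=\dddot x=0$ and differentiating in $x$, we find that $\rho_y-\frac12Q_t$ equals
$$W=\nabla\Lambda_0-\tfrac13\Lambda_{5tt}-\tfrac13\Lambda_5\Lambda_{5t}-\tfrac1{27}\Lambda_5^3-\tfrac1{18}\Lambda_5\Lambda_6-\tfrac1{12}\Lambda_{6t},$$
which has index $0$. Thus (2.16) is linear exactly when $W_x=0$.

Conversely, suppose the equation is linear in $X=F$. Then $p_1-3D\phi$ and $Q$ depend on $t$ only. Hence (2.15) holds and $y$ is affine in $X$. So a linearisation with $G_x=0$ exists if and only if (2.15) holds and $W_x=0$.

### 2.3 The case $G_x\ne0$

Assume that a linearisation with $w\ne0$ exists. We determine all possibilities for $z$ and $H$.

**Case I.** $\Lambda_8\ne0$. Define
$$z_0=\frac M{\Lambda_8},\qquad k=\frac{\nabla\Lambda_8}{\Lambda_8},\qquad B=3\big(\Lambda_{8t}+z_0\Lambda_{8x}-2M_x+6\nabla\Omega\big),$$
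where $B$ has index $2$. With $Y=wH$, equations (2.13) give
$$z=z_0-10wH/\Lambda_8\tag{2.17}$$
and $\sigma_x=\Omega-Y$. Then (2.14) becomes $\frac13B+14\nabla Y-10kY=0$. By (2.9), $\nabla Y=-H(\frac16\Lambda_8+\frac53w^2)$. Hence
$$B=H\,q(w),\qquad q(w)=70w^2+30kw+7\Lambda_8.\tag{2.18}$$

*(a) $B\ne0$.* Put $m=\nabla B/B$. Differentiating (2.18) gives $\nabla q=(m+w)q$. By (2.9) this is the cubic
$$490w^3+30(5k+7m)w^2+(91\Lambda_8+90km-90\nabla k)w+3(7m-2k)\Lambda_8=0.\tag{2.19}$$
Each root gives $H=B/q(w)$ and then $z$.

*(b) $B=0$.* Either $H=0$ and $z=z_0$, or $w$ is a root of $q$ that satisfies (2.9). In the second event put $\epsilon=10w^2/\Lambda_8$. Then
$$\nabla w=-\frac{5+2\epsilon}{3\epsilon}w^2,\qquad k=-\frac{7(1+\epsilon)}{3\epsilon}w,\qquad\epsilon_x=(\epsilon-1)w.$$
From (2.17), (2.8) and $H_x=-wH$ we obtain
$$z=z_0-\frac{\epsilon H}w,\qquad\nabla z=\nabla z_0-\tfrac23(1+\epsilon)H,\qquad\sigma=\tfrac13\Lambda_5-\nabla z_0+\tfrac13(1+2\epsilon)H.$$
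Since $ZH=-\sigma H$, the operator $Z$ maps polynomials in $H$ with known coefficients to polynomials of the same kind, and it raises the degree by at most one. Thus $R$ has degree at most three in $H$, and (2.6) is an algebraic equation for $H$ of degree at most four. We show that it never degenerates.

Put $Z_1=(\epsilon H/w)\nabla-\frac13(1+2\epsilon)H^2\partial_H$, where $\nabla$ acts at fixed $H$. For a polynomial $\pi(\epsilon)$,
$$Z_1\frac{H^j\pi}w=\frac{H^{j+1}}w\Big[\epsilon(\epsilon-1)\pi'+\tfrac13\big(5+2\epsilon-j(1+2\epsilon)\big)\pi\Big].$$
Along the curves of $Z$, the terms of highest degree in $H$ of
$$\dot x,\qquad\ddot x+\tfrac13\Lambda_4\dot x^2,\qquad\dddot x+\Lambda_4\dot x\ddot x+\big(\Lambda_3-\tfrac1{18}\Lambda_8\big)\dot x^3$$
are obtained by applying $Z_1$ successively. They are
$$\frac{\epsilon H}w,\qquad\Big(\epsilon^2+\frac\epsilon3\Big)\frac{H^2}w,\qquad\Big(\frac43\epsilon^3-\frac89\epsilon^2\Big)\frac{H^3}w.$$
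The remaining term $\frac1{18}\Lambda_8\dot x^3$ contributes $\frac59\epsilon^2H^3/w$. So the cubic term of $R$ is $R_3=\epsilon^2(4\epsilon-1)H^3/(3w)$. The quartic term of (2.6) is $Z_1R_3+\frac13(1+4\epsilon)HR_3$, and (2.6) reads
$$\frac{\epsilon^2(12\epsilon^2-10\epsilon+1)}{3w}H^4+\text{terms of lower degree}=0.\tag{2.20}$$
If the leading coefficient vanished identically, $\epsilon$ would be constant. Then $\epsilon_x=0$ would force $\epsilon=1$, where the coefficient equals $1/w$. So $H$ is a root of a genuine quartic.

**Case II.** $\Lambda_8=0$, $M\ne0$. We first note a formula valid whenever $\Lambda_8=0$. In $\mathcal Lw=\Omega-wH$ put $\nabla w=-\frac23w^2$, $\nabla z=\frac13(\Lambda_5-H)-\sigma$ and $\sigma=g_t-zw$. The result is
$$w^2z=3(w_t-\Omega)+w(4H-\Lambda_5+3g_t).\tag{2.21}$$
In the present case $M=10wH$, so $\nabla M=-\frac53wM$. Therefore
$$w=-\frac{3\nabla M}{5M},\qquad H=\frac M{10w},\qquad g_t=-\frac{H_t}H,\tag{2.22}$$
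and (2.21) gives $z$.

**Case III.** $\Lambda_8=M=0$. By (2.13) and (2.14), $H=0$, $\sigma_x=\Omega$ and $\nabla\Omega=0$. Equation (2.11) becomes
$$6H_2=\Lambda_6+6\Omega z+12\sigma_t+6\sigma^2.\tag{2.23}$$
Define
$$C=\Lambda_{6x}+2\Lambda_5\Omega+12\Omega_t,\qquad P=\nabla C+6\Omega^2,$$
of indices $1$ and $2$. Apply $\nabla$ twice to (2.23), using $\nabla z=\frac13\Lambda_5-\sigma$ and $H_{2x}=-2wH_2$. This gives
$$6H_{2x}=C+6\sigma\Omega,\qquad P=32w^2H_2.$$

*(a) $P\ne0$.* Then $\nabla P=-\frac{10}3wP$, so
$$w=-\frac{3\nabla P}{10P},\qquad H_2=\frac P{32w^2},\qquad g_t=-\frac{H_{2t}}{2H_2},\tag{2.24}$$
and (2.21) gives $z$.

*(b) $P=0$, $\Omega\ne0$.* Then $H_2=0$ and $\sigma$ equals $\hat\sigma=-C/(6\Omega)$. By (2.23),
$$z=-\frac{\Lambda_6+12\hat\sigma_t+6\hat\sigma^2}{6\Omega}.\tag{2.25}$$

*(c) $P=\Omega=0$.* Then $H_2=0$ and $C=\Lambda_{6x}=0$, so (2.15) holds. If $W_x=0$ the equation is linearisable by Section 2.2. Let $W_x\ne0$.

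We work for the moment in the variable $y$ of (2.16). There $\sigma=\sigma(t)$, $z_y=-\sigma$ and $Q=-2\sigma_t-\sigma^2$. Hence (2.12) gives
$$R_y=\sigma_{tt}+3\sigma\sigma_t+\sigma^3+Q\sigma+\rho_y=\rho_y-\tfrac12Q_t=W.\tag{2.26}$$
Equation (2.6) is $ZR+2\sigma R=0$, and its $y$-derivative is $ZW+3\sigma W=0$. In the variable $x$, this last equation and its $x$-derivative are
$$zW_x-3\sigma W=W_t,\qquad z\nabla W_x-4\sigma W_x=W_{xt}-\tfrac13\Lambda_5W_x.$$
Eliminating $\sigma$, we obtain
$$\big(4W_x^2-3W\nabla W_x\big)z=4W_xW_t-3WW_{xt}+\Lambda_5WW_x.\tag{2.27}$$

The coefficient of $z$ is $y_x^2(4W_y^2-3WW_{yy})$, and we claim it is not zero. In the variable $y$, (2.9) and (2.8) give $w=3/(2\eta)$ and $\Gamma=-2/\eta$, where $\eta=y-y_0(t)$. For fixed $t$, therefore, $G$ is proportional to $|\eta|^{-3/2}$ and $F$ is affine in $1/\eta$. So $W=R_y$ is a nonzero combination of $|\eta|^{-9/2}$ and $|\eta|^{-7/2}$. For $W=|\eta|^{-\nu}$ we have $4W_y^2-3WW_{yy}=\nu(\nu-3)|\eta|^{-2\nu-2}$. The most singular term therefore survives, and (2.27) determines $z$.

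### 2.4 The general conditions

Once $z$ and $H$ are known, (2.8), (2.11) and (2.12) give $\sigma$, $H_2$ and $R$. It remains to find $w$. By (2.5),
$$w=-\frac{H_x}H\ \text{ if }H\ne0,\qquad w=-\frac{H_{2x}}{2H_2}\ \text{ if }H=0,\ H_2\ne0.\tag{2.28}$$
If $H=H_2=0$ and $R\neq0$, we use $H_3=\nabla R+\frac53wR$. With (2.9), the equation $H_{3x}=-3wH_3$ becomes
$$70Rw^2+84w\nabla R+18\nabla^2R-5\Lambda_8R=0.\tag{2.29}$$

**Summary.** Given $\Lambda_0,\dots,\Lambda_5$, proceed as follows.

1. If (2.15) holds and $W_x=0$, stop. The equation is linearisable with $G_x=0$.

2. Otherwise list the candidates $(z,H)$ from the table. There are at most nine. A formula whose denominator vanishes identically gives none.

| Case | Candidates |
|---|---|
| I(a) | $w$ a root of (2.19), $H=B/q(w)$, $z$ from (2.17) |
| I(b) | $(z_0,0)$; also $w$ a root of $q$ satisfying (2.9), $H$ a root of (2.20), $z$ from (2.17) |
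| II | $H$ from (2.22), $z$ from (2.21) |
| III(a) | $H=0$, $z$ from (2.24) and (2.21) |
| III(b) | $H=0$, $z$ from (2.25) |
| III(c) | $H=0$, $z$ from (2.27), provided $\Lambda_{6x}=0$ |

3. For each candidate compute $\sigma$, $H_2$ and $R$ from (2.8), (2.11) and (2.12).

4. If $H,H_2,R$ are not all zero, take $w$ from (2.28) or (2.29), and $\Gamma$ from (2.8). Accept the candidate if (2.5), (2.6), (2.9) and (2.13) hold.

5. If $H=H_2=R=0$, accept the candidate if $M=\Lambda_8z$, $\sigma_x=\Omega$ and (2.14) holds.

**Theorem 1.** *A third order equation is linearisable by (1.1) if and only if it has the form (1.2) and either step 1 applies or some candidate is accepted. In step 4 the transformation is found by quadratures. In step 5 the target is $X'''=0$, and $G=h^{-3/2}$, where $h$ is any positive solution of the compatible linear system*
$$\nabla h_x+\tfrac19\Lambda_8h=0,\qquad Zh=\tfrac23\sigma h.$$

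*Proof.* Necessity was shown in Sections 2.1–2.3 and in (2.28), (2.29). For sufficiency, step 1 is Section 2.2.

In step 4, (2.8) and (2.13) give (2.4), so Lemma 1 supplies $F$, $G$ and the constants. By (2.8)–(2.12), the resulting equation (2.3) has the same $p_1$, $Q$ and $R$ as the given equation. The two therefore coincide.

In step 5, (2.14) is the compatibility condition of (2.9) and $\mathcal Lw=\sigma_x$. By the Frobenius theorem these have a solution $w$, and we conclude as in step 4. The substitution $g=\frac32\ln h$ turns them into the stated linear system. ∎

**Corollary.** *Equation (1.2) can be mapped to $X'''=0$ if and only if one of the following holds, where $\sigma,H_2,R$ are computed with $H=0$:*

1. *$\Lambda_8\ne0$, and $B=\sigma_x-\Omega=H_2=R=0$ for $z=M/\Lambda_8$;*
2. *$\Lambda_8=M=0$, $\Omega\ne0$, and $\nabla\Omega=\sigma_x-\Omega=H_2=R=0$ for $z$ given by (2.25);*
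3. *(2.15) holds and $W=0$.*

*Proof.* The target is $X'''=0$ exactly when $H=H_2=R=0$. The first two alternatives are then step 5. If $\Lambda_8=M=\Omega=0$, then (2.23) and (2.26), which do not use $w\neq0$, give $\Lambda_{6x}=W=0$. Conversely, $W=0$ is Laguerre's condition for (2.16) to be reducible to $X'''=0$; see [3, Section 2.1]. ∎

*Remark. The four conditions of the first alternative replace the lists in Cases I and II of [3]. For instance, $B=0$ is the condition on $\Lambda_{4xt}$ given there.*

**Example 2.1.** The following equation is constructed to illustrate Case I(a):
$$\dddot x+(4t\dot x+3x+e^{-tx})\ddot x+2t^2\dot x^3+(2+4tx+te^{-tx})\dot x^2+(2x^2+xe^{-tx})\dot x=0.$$
Here $\Lambda_8=4t^2$, $\Omega=1+te^{-tx}$, $M=10te^{-tx}$ and $B=18t^2e^{-tx}$. Since $B\ne0$, (2.18) shows that every linear target has $a_1\ne0$. The equation is thus outside the classes of [3] and [4]. The cubic (2.19) is
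$$(w-t)(490w^2-680tw+244t^2)=0,$$
with the single real root $w=t$. This gives $H=e^{-tx}$ and $z=0$. The transformation $X=x$, $dT=e^{-tx}dt$ leads to $X'''+X''=0$.

**Example 2.2.** For constants $c_j$ consider
$$x^3\dddot x+4x^2\dot x\ddot x+x\dot x^3+c_1(x^2\ddot x+x\dot x^2)+c_2x\dot x+c_3x+c_4t=0.$$
Here $\Lambda_8=10/x^2$, $z_0=c_1$, $B=0$ and $q=70(w-1/x)^2$. Put $\mu=-z=xH-c_1$. Then $\sigma=\mu/x$ and $\mu_x=Z\mu=0$. For every candidate, including $H=0$, equation (2.6) becomes
$$\mu^4+c_1\mu^3+c_2\mu^2+c_3\mu+c_4=0.$$
For a real root $\mu$ take $X=x-\mu t$ and $dT=dt/x$. Then $t(T)$ satisfies the linear equation with this characteristic polynomial, and $X=dt/dT-\mu t$ satisfies one of third order. So the equation is linearisable exactly when the quartic has a real root. The quartic is arbitrary, so the degree of (2.20) cannot be lowered.

## 3 Equations of order four and higher

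Let $n\ge4$ and give $x^{(k)}$ the weight $k$. By (2.3), $E$ must be a polynomial in $\dot x,\dots,x^{(n)}$ of weight at most $n$. Let $E^0$ and $E^1$ be its parts of weights $n$ and $n-1$. Put
$$p_k=\frac{\partial E}{\partial x^{(n-k)}},\qquad p_1=A_1\dot x+A_0,\qquad A_2=\frac{\partial^2E}{\partial\ddot x\,\partial x^{(n-2)}}.$$
Expanding $(e^gD)^nF$ gives
$$F_xV_n=D^nF+\sum_{j=1}^{n-1}\binom n{j+1}D^jg\,D^{n-j}F+\cdots,$$
where the omitted terms are at least quadratic in the derivatives of $g$. They do not contribute to $A_1$ or $A_2$. Hence
$$A_1=n\Gamma+\Big[\tbinom n2+1\Big]w,\qquad A_2=\tbinom n2\Gamma+\Big[\tbinom n3+n\Big]w.$$
In contrast with the third order, $w$ and $\Gamma$ can be read off at once:
$$w=\frac{6\big[(n-1)A_1-2A_2\big]}{(n+1)(n+2)(n-3)},\qquad n\Gamma=A_1-\Big[\tbinom n2+1\Big]w.\tag{3.1}$$

### 3.1 The case $G_x=0$

This is the case $w=0$, which is again a question about point transformations. If the equation is linear in $X=F$, then $p_1-nD\phi$ depends on $t$ only. Hence $A_{1t}=A_{0x}$, and the variable $y$ defined by $n\,d\ln y_x=A_1dx+A_0dt$ is affine in $X$.

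Whenever $A_{1t}=A_{0x}$, the variational operator of $y_xE$ with respect to $y$ is
$$\sum_{k=0}^np_k\Big(D-\frac{p_1}n\Big)^{n-k}+\Gamma E.\tag{3.2}$$
So the equation is linearisable if and only if $A_{1t}=A_{0x}$ and the coefficients of (3.2) depend on $t$ only.

### 3.2 The case $G_x\ne0$

Put $\psi=\phi_t$ and $\chi=g_t$. Then
$$z_x=\psi-\Gamma z,\qquad\psi_x=\Gamma_t,\qquad\chi_x=w_t,\qquad H_x=-wH.\tag{3.3}$$
Write $D=\partial_t+D_0$. The parts $V_k^0$ and $V_k^1$ of $V_k$ of weights $k$ and $k-1$ satisfy $V_1^0=\dot x$, $V_1^1=z$ and
$$V^0_{k+1}=\big[D_0+(\Gamma+kw)\dot x\big]V_k^0,\qquad V^1_{k+1}=\big[D_0+(\Gamma+kw)\dot x\big]V_k^1+(\partial_t+\psi+k\chi)V_k^0.$$
Thus $V_k^0$ is known, and by (3.3) $V_k^1$ is an affine function of $z,\psi,\chi$ with known coefficients. Equation (2.3) requires
$$E^0=V_n^0,\qquad E^1=V_n^1+HV_{n-1}^0.\tag{3.4}$$
The coefficient of $x^{(n-1)}$ in the second equation is
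$$A_0=n\psi+\tbinom n2\chi+wz+H.\tag{3.5}$$
Let (S) consist of all coefficients of the second equation of (3.4), together with the first two $x$-derivatives of (3.5), reduced by (3.3). It is a *linear algebraic* system for $z,\psi,\chi,H$. Put
$$\Delta=w_x+w^2-\Gamma w.$$

**Lemma 2.** *Where $\Delta\ne0$, the system (S) has rank four. If $\Delta=0$ it has rank three, and its kernel is given by $\psi=\chi=0$, $H=-wz$.*

*Proof.* Fix $t$. Extend a solution of the homogeneous system from one point along the $x$-line by the homogeneous form of (3.3). Choose $\xi(x)$ and $u(x)$ with $\xi_{xx}=\Gamma\xi_x$, $u_x=wu$ and $u\xi_x\ne0$. In this proof primes denote $\xi$-derivatives. We have $u'\ne0$ and $\xi_x^2u''=u\Delta$. The quantities $\psi$, $\chi$ and $\delta=uH$ are constant, and $\zeta=\xi_xz$ satisfies $\zeta'=\psi$.

Put $\mathcal D=uD_0$, $\xi_k=\mathcal D^k\xi=\xi_xu^kV_k^0$ and $u_k=\mathcal D^ku$. The $\xi_k$ can replace the $x^{(k)}$ as coordinates. Let $U_k$ be the homogeneous part of $\xi_xu^kV_k^1$. Then
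$$U_1=u\zeta,\qquad U_{k+1}=\mathcal DU_k+(\psi+k\chi)u\xi_k.$$
By the Leibniz rule, the homogeneous form of the second equation of (3.4) is
$$\zeta u_{n-1}+\sum_{i=0}^{n-2}c_iu_i\xi_{n-1-i}+\delta\xi_{n-1}=0,\qquad c_i=\binom n{i+1}\psi+\binom n{i+2}\chi.\tag{3.6}$$
The coefficient of $\xi_{n-1}$ and its two derivatives give
$$\zeta u'+c_0u+\delta=0,\qquad\zeta u''+(c_0+\psi)u'=0,\qquad\zeta u'''+(c_0+2\psi)u''=0.\tag{3.7}$$
The coefficients of $\xi_1\xi_{n-2}$ and $\xi_1^2\xi_{n-3}$ give
$$(n-1)\zeta u''+(c_1+c_{n-2})u'=0,\qquad\tbinom{n-1}2\zeta u'''+\big(c_2+(n-2)c_{n-2}\big)u''=0.$$
For $n=4$ the last expression is three times the coefficient of $\xi_1^3$. Eliminating $\zeta$ with (3.7), we obtain
$$3(n+1)\psi+(2n^2+n+3)\chi=0,\tag{3.8}$$
$$u''\big[8(n^2-n-3)\psi+(5n^3-8n^2+3n-24)\chi\big]=0.$$

If $u''\ne0$, these two equations have determinant $-n(n-1)(n-3)(n+5)\ne0$. So $\psi=\chi=0$, and (3.7) gives $\zeta=\delta=0$.

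If $u''=0$ identically, (3.7) gives $(n+1)\psi+\binom n2\chi=0$. Together with (3.8) this has determinant $-\frac12(n+1)(n+2)(n+3)\neq0$. Again $\psi=\chi=0$. Equations (3.6) and (3.7) then reduce to $\zeta u'+\delta=0$, which is $H=-wz$. ∎

Suppose that $\Delta=0$, that $E^0=V_n^0$, and that (S) is consistent. Then $\psi$ and $\chi$ are determined, and
$$z=z_*-H/w,\qquad\sigma=\chi-zw=\sigma_*+H,$$
with known $z_*$ and $\sigma_*$. As in Case I(b), $ZH=-\sigma H$ makes (2.6) an algebraic equation for $H$. The part of $Z$ that raises the degree in $H$ is $Z_1=(H/w)\partial_x-H^2\partial_H$.

Since $\Delta=0$, we may take $\xi=u$ in the proof above, so that $E^0=(uD_0)^nu/(u_xu^n)$. Now $Z_1(uH)=0$ and $uZ_1u=(uH)u$. Hence the leading term of $R$ is $H^n/w$. The leading term of (2.6) is
$$Z_1\frac{H^n}w+\Big(\frac\Gamma w+n\Big)\frac{H^{n+1}}w=\frac{\Gamma w-w_x}{w^2}\,\frac{H^{n+1}}w=\frac{H^{n+1}}w.$$
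So $H$ is a root of a polynomial of degree exactly $n+1$.

**Summary.** For a given equation of order $n\ge4$, proceed as follows.

1. Check that $E$ is a polynomial of weight at most $n$, and compute $w$ and $\Gamma$ from (3.1).
2. If $w=0$, apply the test of Section 3.1.
3. If $w\ne0$, check that $E^0=V_n^0$ and solve (S). If $\Delta=0$, take for $H$ each root of the polynomial just found.
4. For each solution put $\sigma=\chi-zw$ and form $V_1,\dots,V_n$ by (2.2). Accept it if $E$ has the form (2.3), with coefficients depending on $(x,t)$ only, and (2.4)–(2.6) hold.

Necessity of each step has been shown, and Lemma 1 gives the sufficiency of step 4. We have proved the following.

**Theorem 2.** *An equation of order $n\ge4$ is linearisable by (1.1) if and only if it passes step 1 and either passes step 2 or has a solution accepted in step 4. In both events the transformation is found by quadratures.*

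**Example 3.1.** Consider
$$x^{(4)}+\frac5{2x}\dot x\dddot x+f=0,\qquad x>0,$$
where $f(t,x,\dot x,\ddot x)$ is a polynomial in $\dot x,\ddot x$ of weight at most two. The case $f=0$ was linearised in [3]. Formula (3.1) gives $w=3/(2x)$ and $\Gamma=-2/x$, so $\Delta=15/(4x^2)\ne0$. The system (S) is homogeneous, and therefore $z=\psi=\chi=H=0$. Then
$$V_2=\ddot x-\frac{\dot x^2}{2x},\qquad V_3=\dddot x,\qquad V_4=x^{(4)}+\frac5{2x}\dot x\dddot x.$$
The equation is linearisable if and only if
$$f=a_2x^{-3}\Big(\ddot x-\frac{\dot x^2}{2x}\Big)+a_3x^{-9/2}\dot x-a_4x^{-5}+bx^{-4}$$
for some constants. The transformation is $X=-1/x$, $dT=x^{-3/2}dt$.

## 4 An extension of the transformation

We finally consider
$$X=F(x,t),\qquad dT=G_1(x,t)\,dt+G_2(x,t)\,dx,\qquad F_xG_1-F_tG_2\ne0.\tag{4.1}$$
This is a generalised linearising transformation in the sense of [12]. It was applied to $X'''=0$ in [13]. The class contains (1.1) and all point transformations. The coefficients of (1.3) may depend on $T$ when the one-form in (4.1) is closed.

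Let $G_2\ne0$ and put $r=G_1/G_2$. Let $\tau(x,t)$ be a first integral of $\dot x=-r$ with $\tau_x\neq0$. Then $dT=(G_2/\tau_x)\,d\tau$. So (4.1) is of type (1.1) when $\tau$ is the independent variable and $t$ the dependent one. Conversely, every transformation (1.1) in these variables is of type (4.1). It remains to find $r$ from the equation.

Put $s=D\tau=\tau_x(\dot x+r)$ and $t_k=d^kt/d\tau^k$, so that $t_1=1/s$ and $t_{k+1}=s^{-1}Dt_k$. Give $x^{(j)}$ the degree $j-1$. By induction, $t_k$ is a polynomial in $\ddot x,\dots,x^{(k)}$ of degree $k-1$, with coefficients depending on $t,x,\dot x$. The same induction gives, for $k\ge3$,
$$\frac{\partial t_k}{\partial x^{(k)}}=-\frac{\tau_x}{s^{k+1}},\qquad\frac{\partial^2t_k}{\partial\ddot x\,\partial x^{(k-1)}}=\frac{k(k+1)}{2(\dot x+r)}\,\frac{\tau_x}{s^{k+1}}.$$
In the new variables a linearisable equation is a polynomial of weight at most $n$ in the $t_k$. Every monomial in it other than $t_n$ has degree at most $n-2$. Such a monomial contains neither $x^{(n)}$ nor $\ddot x\,x^{(n-1)}$. Dividing the equation by the coefficient of $x^{(n)}$, we obtain
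$$K\equiv\frac{\partial^2E}{\partial\ddot x\,\partial x^{(n-1)}}=-\frac{n(n+1)}{2(\dot x+r)}.\tag{4.2}$$
If $G_2=0$, then $K=0$, because $\ddot x\,x^{(n-1)}$ has weight $n+1$. This proves the last result.

**Theorem 3.** *An equation of order $n\ge3$ is linearisable by (4.1) if and only if one of the following holds:*

1. *$K=0$, and the equation satisfies the conditions of Theorem 1 or 2;*
2. *$K$ has the form (4.2) for some $r(x,t)$, and the equation for $t$ as a function of $\tau$ satisfies the conditions of Theorem 1 or 2.*

*Remark. Unlike the tests of Sections 2 and 3, the second alternative as stated requires an integration, namely that of $\dot x=-r(x,t)$.*
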